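\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Diffmu}{\mathcal{D}_{\mu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\transpose}{\mathrm{T}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Fredholm threshold for conjugate points]{The Fredholm threshold for conjugate points\\ in the volumorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the singularities of the $L^2$ exponential map on the volumorphism group $\Diffmu(M^3)$ of a closed three-manifold. We show that each geodesic has a single threshold time $\tau\in(0,\infty]$, which is computed from an ordinary differential equation. Before $\tau$ the differential of the exponential map is Fredholm of index zero, and conjugate points are isolated and of finite order. From $\tau$ onward every point of the geodesic is epiconjugate, and the differential never has closed range. This holds both in $L^2$ and in $H^s$, for every geodesic of Sobolev class $H^s$ with $s>5/2$.

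The geodesics in question are the motions of an ideal fluid, as Arnold~\cite{a} discovered, and Ebin and Marsden~\cite{ema} proved that their exponential map is smooth in Sobolev topologies. Conjugate points were first exhibited by Misio{\l}ek~\cite{m1}. Ebin, Misio{\l}ek, and Preston~\cite{emp} showed that the exponential map is Fredholm on closed surfaces, and that this can fail in dimension three. Further examples of failure appear in \cite{p,pw}. In the other direction, Fredholmness has been recovered for stronger metrics~\cite{mp} and within the axisymmetric subgroup when the swirl is small~\cite{lmp}. Khesin, Misio{\l}ek, and Shnirelman~\cite[Problem 18]{kms} ask for a quantitative description of the failure in three dimensions.

The closest earlier result is due to Preston~\cite{wkb}. Let $\eta$ be a geodesic with initial vorticity $\omega_o$, and put $\Lambda=D\eta^{\transpose}D\eta$. Applying the WKB method of \cite{fv,lh}, he obtained for each $x\in M$ and each unit vector $\xi\in T_xM$ the equation
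\begin{equation}\label{wkbeq}
\pi_{\xi^\perp}\Big[\frac{d}{dt}\big(\Lambda(t,x)\dot\gamma\big)+\omega_o(x)\times\dot\gamma\Big]=0,
\qquad \gamma(t)\in\xi^\perp .
\end{equation}
His main theorem says that if $\eta$ is smooth and a nontrivial solution vanishes at times $0$ and $a$, then $\eta(a)$ is epiconjugate to the identity in the $L^2$ sense. He showed that such times fill intervals, and left open whether there can be more than one interval.

In Section~\ref{mainsection} we make this condition necessary and sufficient. In any dimension, and for any $H^s$ geodesic, the differential at time $a$ is Fredholm (in $L^2$ or in $H^s$) exactly when \eqref{wkbeq} has no such solution. It follows that weak and strong epiconjugacy always coincide. In Section~\ref{intervalsection} we prove that in dimensions three and four there is at most one interval, and that it lasts as long as the geodesic does. We also prove that Fredholmness fails on every closed Riemannian manifold of dimension at least three.

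Section~\ref{examplesection} shows by three smooth steady flows that this description cannot be strengthened in the expected ways. The first has a conjugate point strictly before $\tau$. This contradicts the assertion of \cite{p}, restated as \cite[Theorem 2.8]{wkb}, that the first conjugate point is always pathological. In the second, the monoconjugate times are not dense in the interval, contrary to \cite[Theorem 2.5]{wkb}. The third has a weakly monoconjugate point that is not strongly monoconjugate, which disproves a conjecture in \cite[Section 2]{wkb}. None of our proofs uses the assertions just mentioned.

Our method is to regard the solution operator of \eqref{wkbeq} as a principal symbol. The analogous idea for the essential spectrum of the linearized Euler equation is due to Vishik~\cite{v} and Shvydkoy~\cite{shv}, and Shnirelman~\cite{shn} studied the two-dimensional exponential map by microlocal methods. We pass from smooth to $H^s$ data by approximation, as in \cite{emp}. We do not treat manifolds with boundary, and in dimensions five and higher we do not know whether the non-Fredholm times always form a single interval.

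\section{Background}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$, with volume form $\mu$, and let $s>n/2+1$. We identify vectors with covectors and write $SM$ for the unit sphere bundle. Let $V^r$ be the space of divergence-free vector fields of class $H^r$, and let $P$ be the $L^2$ orthogonal projection onto $V^0$. We define the $H^r$ inner product using $(1+\Delta)^r$, where $\Delta\ge0$ is the Hodge Laplacian, so that $P$ is orthogonal in every $H^r$. Spaces are complexified when spectra are discussed.

Embed $M$ isometrically in some $\mathbb{R}^N$. We use the following facts from \cite{ema}. The group $\Diffmu^s(M)$ is a smooth submanifold of $H^s(M,\mathbb{R}^N)$, with tangent spaces $V^s\circ\eta$. The exponential map is smooth on an open subset of $V^s$. A geodesic with smooth initial velocity is smooth for as long as it exists in $H^s$.

Fix $u_o\in V^s$, and let $\eta(t)=\exp(tu_o)$ have maximal interval of existence $[0,T)$. Set
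$$\Lambda(t,x)=D\eta(t,x)^{\transpose}D\eta(t,x),\qquad \Omega v=(\iota_v\,du_o^\flat)^\sharp,\qquad E(t)=(d\exp)_{tu_o}.$$
Both $\Lambda$ and $\Omega$ are continuous, and $\Omega$ is skew-symmetric. In dimension three $\Omega v=\omega_o\times v$, where $\omega_o=\curl u_o$.

Suppose first that $u_o$ is smooth. Differentiate Weber's formula $P(D\eta^{\transpose}\dot\eta)=u_o$ with respect to $u_o$ in a direction $v$, and write the variation of $\eta$ as $D\eta(w)$. This gives $P(\Lambda\dot w+\Omega w)=v$, which is the Jacobi equation of \cite[Corollary 2.3]{wkb} integrated once in time. Thus $tE(t)=D\eta(t)F(t)$, where
\begin{equation}\label{jacobi}
A(t)\dot F(t)+BF(t)=\id,\qquad F(0)=0,
\end{equation}
with $A(t)=P\Lambda(t)P$ and $B=P\Omega P$.

For any $u_o\in V^s$, equation \eqref{jacobi} defines bounded operators $F(t)$ on $V^0$. We put $\widetilde E(t)=t^{-1}D\eta(t)F(t)$, noting that $D\eta(t)\colon V^0\to V^0\circ\eta(t)$ is an isomorphism. Approximating $u_o$ by smooth fields shows that $\widetilde E(t)$ is the continuous extension of $E(t)$ to $L^2$.

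\begin{defn}
Following \cite{wkb}, we call $\eta(a)$ \emph{strongly monoconjugate} to the identity if $E(a)$ is not injective, and \emph{strongly epiconjugate} if $E(a)$ is not surjective. The \emph{weak} notions are defined in the same way using $\widetilde E(a)$.
\end{defn}

We need some classical facts about \eqref{jacobi}, both on $V^0$ and in finite dimensions, so we prove them in a general Hilbert space.

\begin{lemma}\label{abstract}
Let $A(t)$ be a norm-continuous family of positive invertible operators on a real Hilbert space $\mathcal H$, let $B$ be bounded and skew-adjoint, and let $F$ solve \eqref{jacobi}. Define the index form
$$I_a(w)=\int_0^a\langle A\dot w+Bw,\dot w\rangle\,dt,\qquad w\in H^1_0([0,a];\mathcal H).$$
\begin{enumerate}
\item[(a)] $\ker F(a)^*=\ker F(a)$.
\item[(b)] If $F(a)$ is Fredholm, then its index is zero, and $F(t)$ is invertible for all $t\ne a$ near $a$.
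\item[(c)] If $F(t)$ is invertible for all $t\in(0,a]$, then $I_a$ is positive-definite.
\item[(d)] If $F(b)v=0$, then $F(\cdot)v$, extended by zero beyond $b$, satisfies $I_a=0$ for every $a\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w=F(\cdot)c$, and let $z$ solve $A\dot z+Bz=c'$ with $z(a)=0$. Differentiation shows that $\langle c,z\rangle-\langle c',w\rangle-\langle Bw,z\rangle$ is constant. Comparing its values at $0$ and $a$ gives $F(a)^*c'=-z(0)$. Now $z(0)=0$ if and only if $z=F(\cdot)c'$, that is, if and only if $F(a)c'=0$.

(b) The index is zero by (a). If the second claim fails, there are times $t_j\to a$ with $t_j\neq a$, and unit vectors $v_j\in\ker F(t_j)$. Since $F(a)$ is Fredholm and $F(a)v_j\to0$, a subsequence converges to a unit vector $v\in\ker F(a)=\ker F(a)^*$. This gives the contradiction
$$0=\Big\langle\frac{F(t_j)-F(a)}{t_j-a}\,v_j,v\Big\rangle\longrightarrow\langle\dot F(a)v,v\rangle=\langle A(a)^{-1}v,v\rangle>0 .$$

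(c) The bilinear form $\int_0^t\langle A\dot w+Bw,\dot z\rangle$ is symmetric on $H_0^1([0,t];\mathcal H)$. Let $L_t$ be the self-adjoint operator representing it. The equation $L_tw=f$ says that $A\dot w+Bw=\dot f+c$ for some constant $c$. The solution with $w(0)=0$ has $w(t)$ equal to $F(t)c$ plus a term depending only on $f$. Hence $L_t$ is invertible whenever $F(t)$ is. After rescaling $[0,t]$ to $[0,1]$, the family $L_t$ is norm-continuous, and it is positive-definite for small $t$. It therefore stays positive-definite while it stays invertible.

(d) With $w=F(\cdot)v$, the index form equals $\int_0^b\langle v,\dot w\rangle\,dt=0$.
\end{proof}

Finally we recall the calculus of operators of order zero. The projection $P$ is a classical pseudodifferential operator of order zero with principal symbol $\pi_{\xi^\perp}$. Let $\mathcal A^r$ be the norm closure, among bounded operators on $V^r$, of the operators $PQP$ with $Q$ classical of order zero. The next result is Seeley's theorem~\cite{seeley} (see also \cite[Section 5]{as}), compressed by $P$.

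\begin{theorem}[Seeley]\label{seeley}
The space $\mathcal A^r$ is a unital $C^*$-algebra containing the compact operators. The principal symbol extends to a $*$-homomorphism $\sigma$ from $\mathcal A^r$ onto the continuous sections of $\operatorname{End}(\xi^\perp)$ over $SM$, and its kernel consists of the compact operators. Consequently, for $Q\in\mathcal A^r$:
\begin{itemize}
\item the essential spectrum of $Q$ is the set of all eigenvalues of the matrices $\sigma(Q)(x,\xi)$;
\item $Q$ is semi-Fredholm if and only if it is Fredholm, if and only if $\sigma(Q)$ is everywhere invertible;
\item in that case the index depends only on $\sigma(Q)$, and not on $r$.
\end{itemize}
\end{theorem}

The same statements hold for operators on all vector fields, without the projections.

\section{Locating the non-Fredholm points}\label{mainsection}

For $(x,\xi)\in SM$, let $\Gamma(t,x,\xi)\in\operatorname{End}(\xi^\perp)$ solve
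\begin{equation}\label{symboleq}
\pi_{\xi^\perp}\big(\Lambda(t,x)\dot\Gamma+\Omega(x)\Gamma\big)=\id,\qquad \Gamma(0)=0 .
\end{equation}
This is an instance of \eqref{jacobi} with $\mathcal H=\xi^\perp$. In dimension three, the solutions of \eqref{wkbeq} vanishing at $t=0$ are exactly the curves $\Gamma(t)v$. Define
$$\Sigma=\{a\in(0,T):\det\Gamma(a,x,\xi)=0\text{ for some }(x,\xi)\in SM\}.$$
This set is closed in $(0,T)$, since $SM$ is compact. It is bounded away from zero, since $\Gamma(t)=t\,\id+o(t)$ uniformly. We set $\tau=\min\Sigma$, with $\tau=\infty$ if $\Sigma$ is empty.

\begin{proposition}\label{symbolprop}
The operator $F(t)$ belongs to $\mathcal A^0$, and $\sigma(F(t))=\Gamma(t)$. If $u_o$ is smooth, the same is true in $\mathcal A^r$ for every $r\ge0$.
\end{proposition}

\begin{proof}
The operators $A(t)$ and $B$ belong to the algebra in question. For $r=0$ this follows by approximating $\Lambda$ and $\Omega$ uniformly by smooth endomorphisms. The family $A(t)$ is norm-continuous, and it is invertible on $V^0$ by positivity. On $V^r$ it is injective, and Fredholm of index zero by Theorem~\ref{seeley}, so it is invertible there too. Its inverse lies in $\mathcal A^r$, because this is a $C^*$-algebra.

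Thus $\dot F=A^{-1}(\id-BF)$ is a linear differential equation in the Banach algebra $\mathcal A^r$, and its solution lies in $\mathcal A^r$. Applying the continuous homomorphism $\sigma$ turns \eqref{jacobi} into \eqref{symboleq}.
\end{proof}

When $u_o$ is only of class $H^s$, multiplication by $D\eta$ loses a derivative, and we cannot factor $E$ through $V^s$. We work instead with $E^*E$, giving the target of $E$ the inner product of $H^s(M,\mathbb{R}^N)$.

\begin{proposition}\label{singularvalues}
For any $u_o\in V^s$ and $a\in(0,T)$, we have $\widetilde E(a)^*\widetilde E(a)\in\mathcal A^0$ and $E(a)^*E(a)\in\mathcal A^s$. Both operators have symbol
\begin{equation}\label{squaresymbol}
a^{-2}\,\Gamma(a,x,\xi)^{\transpose}\,\pi_{\xi^\perp}\Lambda(a,x)\,\Gamma(a,x,\xi).
\end{equation}
In particular they have the same essential spectrum, namely the set of eigenvalues of the matrices \eqref{squaresymbol}.
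\end{proposition}

\begin{proof}
For the first operator, use $\widetilde E^*\widetilde E=a^{-2}F^*AF$ and Proposition~\ref{symbolprop}.

For the second, suppose first that $u_o$ is smooth. Then $G=D\eta(a)$ is a smooth bundle map $TM\to M\times\mathbb{R}^N$ with $G^{\transpose}G=\Lambda(a)$. Its $H^s$ adjoint is $(1+\Delta)^{-s}G^{\transpose}(1+\Delta)^s$, which is classical of order zero with principal symbol $G^{\transpose}$. Since $aE(a)=GF(a)$, the claim follows from Proposition~\ref{symbolprop}.

In general, take smooth fields $u_k\to u_o$ in $V^s$. For large $k$ their geodesics exist on $[0,a]$. Since $\exp$ is smooth, $E_k(a)\to E(a)$ in norm as operators from $V^s$ to $H^s(M,\mathbb{R}^N)$. Hence $E_k(a)^*E_k(a)\to E(a)^*E(a)$ in norm. Also $\Lambda_k\to\Lambda$ and $\Omega_k\to\Omega$ uniformly on $[0,a]\times M$, so the symbols converge uniformly to \eqref{squaresymbol}.
\end{proof}

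We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n\ge2$, $s>n/2+1$, $u_o\in V^s$, and $a\in(0,T)$.
\begin{enumerate}
\item[(a)] If $a\notin\Sigma$, then $E(a)$ and $\widetilde E(a)$ are Fredholm of index zero and have the same kernel. This kernel consists of smooth fields if $u_o$ is smooth. Both $E(t)$ and $\widetilde E(t)$ are invertible for all $t\ne a$ near $a$.
\item[(b)] If $a\in\Sigma$, then neither $E(a)$ nor $\widetilde E(a)$ is semi-Fredholm. In particular, neither is surjective.
\end{enumerate}
Consequently $\eta(a)$ is weakly epiconjugate to the identity if and only if it is strongly epiconjugate.
\end{theorem}

\begin{proof}
By Theorem~\ref{seeley} and Proposition~\ref{symbolprop}, the operator $\widetilde E(a)$ is semi-Fredholm if and only if it is Fredholm, if and only if $a\notin\Sigma$. Its index is then zero by Lemma~\ref{abstract}(b).

We claim next that if $E(a)$ is semi-Fredholm, then it is Fredholm of index zero. Trivialize $T\Diffmu^s(M)$ near $\eta(a)$, and take smooth $u_k\to u_o$ as above. For large $k$ the operator $E_k(a)$ is semi-Fredholm with the same index, finite or infinite, as $E(a)$; see \cite[Theorem IV.5.17]{kato}. Since $\eta_k$ is smooth, $D\eta_k(a)$ is an isomorphism from $V^s$ to $V^s\circ\eta_k(a)$. So $F_k(a)\in\mathcal A^s$ is also semi-Fredholm with that index. By Theorem~\ref{seeley} it is Fredholm and has the same index as on $V^0$, which is zero. This proves the claim.

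By Proposition~\ref{singularvalues}, $E(a)^*E(a)$ is Fredholm exactly when $a\notin\Sigma$. In that case $E(a)$ has closed range and finite-dimensional kernel, so by the claim it is Fredholm of index zero. Conversely, if $E(a)$ is semi-Fredholm, then it is Fredholm by the claim. Then $E(a)^*E(a)$ is Fredholm, and $a\notin\Sigma$. This proves (b) and the first assertion of (a).

Let $a\notin\Sigma$, and let $C$ be a complement to the range of $E(a)$. The sum of $C$ and the range of $\widetilde E(a)$ is closed in $V^0\circ\eta(a)$ and contains the dense subspace $V^s\circ\eta(a)$, so it is the whole space. Hence
$$\dim\ker\widetilde E(a)=\dim\operatorname{coker}\widetilde E(a)\le\dim C=\dim\ker E(a),$$
and the two kernels agree. If $u_o$ is smooth this applies for every $s$, so the kernel consists of smooth fields. The last assertion of (a) follows from Lemma~\ref{abstract}(b), since $\Sigma$ is closed.
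\end{proof}

\begin{rem}
For $n=2$ the space $\xi^\perp$ is a line, so $\pi_{\xi^\perp}\Omega\,\pi_{\xi^\perp}=0$ and $\Sigma$ is empty. We recover the theorem of \cite{emp} for closed surfaces.
\end{rem}

\section{The conjugate point interval}\label{intervalsection}

We now determine the shape of $\Sigma$. For a curve $\gamma$ in $T_xM$ vanishing at $0$ and $a$, write
\begin{equation}\label{pointindex}
I_a^x(\gamma)=\int_0^a\Big(\langle\Lambda(t,x)\dot\gamma,\dot\gamma\rangle+du_o^\flat(\gamma,\dot\gamma)\Big)\,dt .
\end{equation}
The restriction of $I^x_a$ to curves in $\xi^\perp$ is the index form of \eqref{symboleq}.

\begin{theorem}\label{halfline}
Let $n=3$ or $n=4$, and let $u_o\in V^s$. Then $\Sigma=[\tau,T)$. More precisely:
\begin{enumerate}
\item[(a)] For $a<\tau$ the operators $E(a)$ and $\widetilde E(a)$ are Fredholm of index zero, and the four notions of conjugacy agree. The conjugate times have finite order and can accumulate only at $\min(\tau,T)$.
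\item[(b)] For every $a\in[\tau,T)$, neither $E(a)$ nor $\widetilde E(a)$ has closed range. So $\eta(a)$ is both weakly and strongly epiconjugate to the identity.
\end{enumerate}
The same holds in any dimension if $du_o^\flat$ vanishes on at least one tangent hyperplane.
\end{theorem}

\begin{proof}
In dimension three, $du_o^\flat$ vanishes on $\xi^\perp$ whenever $\xi\perp\omega_o(x)$. In dimension four, $\int_M du_o^\flat\wedge du_o^\flat=0$. So at some point $du_o^\flat$ has the form $\alpha\wedge\beta$, and it vanishes on a hyperplane there. In all cases we may therefore fix $(x_1,\xi_1)\in SM$ such that $du_o^\flat$ vanishes on $\xi_1^\perp$.

Part (a) follows from Theorem~\ref{main}, since $F(t)$ is invertible for small $t>0$. For (b), let $\tau\le a<T$ and define
$$\lambda(x,\xi)=\inf\Big\{I^x_a(\gamma):\gamma\in H^1_0([0,a];\xi^\perp),\ \int_0^a\langle\Lambda\dot\gamma,\dot\gamma\rangle\,dt=1\Big\}.$$
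In a local trivialization of the bundle $\xi^\perp$, both quadratic forms depend norm-continuously on $(x,\xi)$. So $\lambda$ is continuous on $SM$. Clearly $\lambda(x_1,\xi_1)=1$. On the other hand, $\lambda\le0$ at any point where $\Gamma(\tau)$ is singular, by Lemma~\ref{abstract}(d). Since $SM$ is connected, $\lambda$ vanishes at some point $(x,\xi)$.

The second term of \eqref{pointindex} is a compact form, so the infimum $\lambda(x,\xi)=0$ is attained. A minimizer $\gamma$ lies in the kernel of the index form, which means that $\pi_{\xi^\perp}(\Lambda\dot\gamma+\Omega\gamma)$ is a constant $v$. Then $\gamma(t)=\Gamma(t,x,\xi)v$, with $v\ne0$ and $\gamma(a)=0$. Hence $a\in\Sigma$.

At $(x_1,\xi_1)$ the matrix $\Gamma(a)$ is the integral of positive-definite matrices, so it is invertible. The least eigenvalue of \eqref{squaresymbol} is thus a continuous function on $SM$ that takes both the value zero and a positive value. By Proposition~\ref{singularvalues}, the spectra of $E(a)^*E(a)$ and $\widetilde E(a)^*\widetilde E(a)$ contain an interval $[0,\varepsilon]$. If either operator had closed range, the corresponding spectrum would have a gap above zero.
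\end{proof}

Thus in dimensions three and four, the set of vectors in the domain of $\exp$ at which $d\exp$ is Fredholm is the star-shaped set $\{u_o:\tau(u_o)>1\}$. The next theorem shows that it is never the whole domain.

\begin{theorem}\label{everymanifold}
On every closed Riemannian manifold of dimension $n\ge3$, there is a nonempty open set of $u_o\in V^s$ for which $\tau<T$. In particular, the exponential map is never Fredholm when $n\ge3$. If $n=3$ or $n=4$, its differential fails to be Fredholm on an open set.
\end{theorem}

\begin{proof}
We insert a small, nearly steady vortex. Choose coordinates $x$ in which $\mu$ is Lebesgue measure and the metric $g$ is Euclidean at the origin. Replace $g$ by $\varepsilon^{-2}g$, and put $y=x/\varepsilon$. This changes neither the Euler equation nor $\Lambda$ and $\Omega$. The new volume form is $dy$, and as $\varepsilon\to0$ the new metric converges smoothly to the Euclidean metric on compact sets of $y$.

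If $n=2m+1$, write $y=(y',z)\in\mathbb{R}^{2m}\times\mathbb{R}$. If $n=2m$, omit $z$ and the factor $\chi$ in what follows. Let $J$ be the standard complex structure on $\mathbb{R}^{2m}$, and let $f,\chi\in C_c^\infty(\mathbb{R})$ equal $1$ near $0$. For $0<\delta\le1$ set
$$U=\chi(\delta z)f(|y'|^2)\,Jy',\qquad q=-\tfrac12\chi(\delta z)^2\int_{|y'|^2}^\infty f^2 .$$
These are compactly supported, and $\diver U=0$. In the Euclidean metric $\nabla_UU+\nabla q=(\partial_zq)\,\partial_z$. This field and its derivatives are $O(\delta)$, and its support has volume $O(1/\delta)$.

Fix an even integer $k>n/2+1$. Choosing first $\delta$ and then $\varepsilon$ small, we can make $\nu=\|P\nabla_UU\|_{H^k}$ as small as we wish, while $\|U\|_{C^{k+1}}$ stays bounded. All norms here refer to the rescaled metric.

Let $u$ solve the Euler equation with $u_o=U$, and put $v=u-U$. Then
$$\partial_tv=-P\big(\nabla_{U+v}v+\nabla_vU+\nabla_UU\big),\qquad v(0)=0.$$
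Since $P$ is orthogonal in $H^k$, the usual commutator estimate gives
$$\frac{d}{dt}\|v\|_{H^k}\le C\big(1+\|v\|_{H^k}\big)\|v\|_{H^k}+\nu .$$
The constant $C$ and the Sobolev constants are independent of $\delta$ and $\varepsilon$. Indeed, the rescaled metrics have injectivity radius bounded below, and their curvature and its derivatives are uniformly bounded. For small $\nu$ it follows that $T>4$, and that $\|v\|_{C^1}=O(\nu)$ on $[0,4]$.

Near the origin, $U$ is the rigid rotation $Jy'$. So the particle starting at the origin stays near it, and the deformation tensor of $u$ along its path is small. Thus $\Lambda(t,0)$ is as close as we wish to the identity on $[0,4]$, and $\Omega(0)$ is as close as we wish to $2J$. For these limiting coefficients, the circle $\gamma(t)=(e^{-\pi tJ/2}-\id)e_1$ has index form $\pi^2-4\pi<0$ on $[0,4]$.

Hence the form \eqref{pointindex} at the origin, with $a=4$, is negative on $\gamma$. This inequality, and the inequality $T>4$, persist under small perturbations of $u_o$ in $V^s$. Since $n\ge3$, the circle lies in a hyperplane, and Lemma~\ref{abstract}(c) gives $\tau\le4$. The remaining statements follow from Theorems~\ref{main} and~\ref{halfline}.
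\end{proof}

\section{Monoconjugate points}\label{examplesection}

In this section $n=3$, and all flows are smooth and steady. We first show that the discrete set in Theorem~\ref{halfline}(a) can be nonempty. Preston \cite[Example 3.6]{wkb} observed that a curve on which \eqref{pointindex} degenerates need not lie in a plane. We combine this effect with a net flux through a torus.

\begin{proposition}\label{early}
For some metric on $\mathbb{T}^3$, there is a steady flow whose first conjugate point occurs strictly before $\tau$. At that point the differential of the exponential map is Fredholm, and the point is isolated and of finite order.
\end{proposition}

\begin{proof}
On $(\mathbb{R}/2\pi\mathbb{Z})^3$ take the metric $dr^2+\rho(r)^2d\theta^2+dz^2$, where $1\le\rho\le5$ and $|\rho'|\le1$. The field $u=\partial_\theta+\rho\,\partial_z$ is divergence-free and satisfies $\nabla_uu=-\nabla(\rho^2/2)$, so it is a steady solution.

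Use the orthonormal frame $(\partial_r,\rho^{-1}\partial_\theta,\partial_z)$, with dual frame $e^i$, and write $k=\rho'(r)$. Then
$$\langle\Lambda\gamma,\gamma\rangle=\gamma_1^2+\gamma_2^2+(\gamma_3+kt\gamma_1)^2,\qquad du^\flat=k\,e^1\wedge(2e^2+e^3).$$
With $y=\gamma_3+kt\gamma_1$, integration by parts reduces \eqref{pointindex} to
\begin{equation}\label{shearform}
I_a^x(\gamma)=\int_0^a\big(\dot\gamma_1^2+\dot\gamma_2^2+4k\gamma_1\dot\gamma_2+\dot y^2\big)\,dt .
\end{equation}

Consider the model $k=1$. By Wirtinger's inequality, \eqref{shearform} is nonnegative for $a=\pi$. It vanishes only if $y=0$ and $\gamma_1+i\gamma_2=c(e^{-2it}-1)$. When $c\neq0$, the functions $\gamma_1$, $\gamma_2$, and $\gamma_3=-t\gamma_1$ are linearly independent, so $\gamma$ lies in no plane $\xi^\perp$. By Lemma~\ref{abstract}(d), the model matrices $\Gamma(t,\xi)$ are invertible for $0<t\le\pi$. By compactness of the sphere, they remain invertible up to and including some time $a>\pi$.

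The problem for any other $k\ne0$ reduces to the model by $t\mapsto|k|t$ and $\gamma_1\mapsto(\operatorname{sgn}k)\gamma_1$. For $k=0$ the form is positive. Hence $\tau>a$, where $a>\pi$ does not depend on $\rho$.

Now define a field $w(t,r)$ by
$$w_1=\rho^{-1}\sin(2\pi t/a),\qquad w_2=-2k\int_0^tw_1\,dt',\qquad w_3=-ktw_1 .$$
It is divergence-free and vanishes at $t=0$ and $t=a$. Integrating \eqref{shearform} over $M$, we find that the index form on $V^0$ is
$$I_a(w)=8\pi^2a\int_0^{2\pi}\Big(\frac{\pi^2}{a^2}-\rho'^2\Big)\frac{dr}{\rho}.$$
This is negative if $\rho$ is a smoothed triangle wave with $|\rho'|=1$ outside a sufficiently small set. By Lemma~\ref{abstract}(c) there is then a conjugate time in $(0,a]$, and Theorem~\ref{halfline}(a) applies to it.
\end{proof}

The remaining two examples are Killing fields. For these $\Lambda=\id$, so $F(a)=\int_0^ae^{-tB}\,dt$ with $B=P\Omega P$. Thus $\ker F(a)$ is the sum of the eigenspaces of $B$ for the eigenvalues $2\pi ij/a$, where $j$ is a nonzero integer. The symbol of $B$ has eigenvalues $\pm i\langle\omega_o,\xi\rangle$. If $\max|\omega_o|=2$, then $\|B\|\le2$ and $\tau=\pi$, as in \cite[Proposition 4.6]{wkb}.

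The next proof uses Mourre's commutator method~\cite{mourre}, which was applied to operators of order zero by Colin de Verdi\`ere and Saint-Raymond~\cite{cs}; see also \cite{cdv}.

\begin{proposition}\label{notdense}
For some metric on $\mathbb{T}^3$, there is a Killing field with $\Sigma=[\pi,\infty)$ whose weakly monoconjugate times in some interval $(\pi,\pi+\varepsilon)$ have finite order and have no accumulation point in that interval.
\end{proposition}

\begin{proof}
Take the metric $dx^2+dy^2+\rho^2d\theta^2$ with $\rho=2+\frac12\sin x\,(1+\cos y)$, and let $u=\partial_\theta$. The self-adjoint operator $L=iP\Omega P$, acting on all vector fields, has symbol with eigenvalues $0$ and $\pm p$, where
$$p(x,y,\xi)=2\,|\rho_x\xi_y-\rho_y\xi_x|\,/\,|\xi| .$$
We have
$$|\nabla\rho|^2\le\cos^2x\,\cos^4(y/2)+\tfrac14\sin^2x .$$
So $p\le2$, with equality exactly when $x\in\{0,\pi\}$, $y=0$, and $\xi$ is a multiple of $dy$. Near this set, measure $x$ from $0$ or $\pi$, and put $\alpha=\xi_x/\xi_y$ and $\beta=\xi_\theta/\xi_y$. Then
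$$p=2-x^2-\tfrac12y^2-\alpha^2-\tfrac14\beta^2+O(3),$$
where $O(j)$ denotes terms of order at least $j$ in $(x,y,\alpha,\beta)$.

Let $Y=\frac12\sin2x\,\partial_x+2\sin y\,\partial_y$. In these variables its cotangent lift is
$$\widehat Y=x\,\partial_x+2y\,\partial_y+\alpha\,\partial_\alpha+2\beta\,\partial_\beta+O(2),$$
so that
$$\widehat Yp=-2x^2-2y^2-2\alpha^2-\beta^2+O(3).$$
Hence $\widehat Yp<0$ on the level set $\{p=\lambda\}$, for every $\lambda<2$ sufficiently close to $2$. Fix such a $\lambda$.

The operator $X=\nabla_Y+\frac12\diver Y$ generates a unitary group on $L^2$. The commutator $C=[X,L]$ is self-adjoint and classical of order zero. In a local orthonormal frame, its symbol is $\widehat Y\sigma(L)$ plus a commutator with $\sigma(L)$. Therefore $\langle\sigma(C)e,e\rangle=\widehat Yp$ for a unit eigenvector $e$ of $\sigma(L)$ with eigenvalue $p>0$. By compactness, for large $\kappa$ the operator
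$$Q=-C+\kappa(L-\lambda)^2$$
has positive-definite symbol. Its essential spectrum then lies in $[c,\infty)$ for some $c>0$.

If $v\in L^2$ is an eigenvector of $L$, then $\langle[e^{tX},L]v,v\rangle=0$. Since $[e^{tX},L]=\int_0^te^{(t-t')X}Ce^{t'X}dt'$, dividing by $t$ and letting $t\to0$ gives $\langle Cv,v\rangle=0$.

Suppose there were orthonormal eigenvectors $v_j$ with eigenvalues $\lambda_j\to\lambda$. Then $\langle Qv_j,v_j\rangle=\kappa(\lambda_j-\lambda)^2\to0$. But $v_j\to0$ weakly, so $\liminf\langle Qv_j,v_j\rangle\ge c$, a contradiction. Thus the eigenvalues of $L$, counted with multiplicity, are locally finite in an open interval with right endpoint $2$. A time $a\in(\pi,2\pi)$ is weakly monoconjugate exactly when $2\pi/a$ is an eigenvalue of $L$, and its order is twice the multiplicity.
\end{proof}

In the last example, the Jacobi fields vanishing at $0$ and $\pi$ correspond to CR forms. We destroy the continuous ones by a local change of the CR structure, in the spirit of Nirenberg's example~\cite{nirenberg}, while keeping a bounded one.

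\begin{proposition}\label{weaknotstrong}
For some smooth metric on $S^2\times S^1$, there is a Killing field for which $\eta(\pi)$ is weakly monoconjugate to the identity, but is not strongly monoconjugate for any $s>5/2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a local model.} Let $\varphi(\zeta)$ be strictly subharmonic on a plane domain. On the product of this domain with $\mathbb{C}^*$, consider the K\"ahler form
$$\kappa=\tfrac i2\,\partial\bar\partial\big(|w|^2e^{\varphi(\zeta)}\big).$$
The generator $u$ of the circle action $w\mapsto e^{it}w$ is a Killing field. If $R$ generates $w\mapsto e^tw$, then $u^\flat=\iota_R\kappa$, and so $du^\flat=\mathcal L_R\kappa=2\kappa$.

Restrict to a real hypersurface invariant under the circle action, with the induced metric. Then $u$ is still Killing. The operator $\Omega$ equals $2J$ on the complex tangent line, where $J$ is the complex structure, and vanishes on its orthogonal complement. In particular $|\omega_o|\equiv2$. The form $d\zeta\wedge dw$ is nowhere zero on the hypersurface, and its kernel is the line of tangent vectors of type $(0,1)$. Hence $\Omega v=-2iv$ if and only if $\iota_v\mu$ is a multiple of $d\zeta\wedge dw$. Also, $\diver v=0$ if and only if $\iota_v\mu$ is closed.

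\emph{Step 2: the manifold.} Begin with $\varphi=|\zeta|^2$ and the hypersurface
$$M_0=\{|\zeta|^2+(\log|w|)^2=1\}\cong S^2\times S^1 .$$
It consists of an upper and a lower sheet over the unit disc $D$, which meet over $\partial D$. Let $b$ be a Blaschke product whose zeros accumulate at every point of $\partial D$, and put $f(\zeta)=\zeta+\frac12\int_0^\zeta b$. Since $|f'-1|\le\frac12$, the map $f$ is Lipschitz and injective on $\overline D$.

Use $z=f(\zeta)$ as a coordinate on $D$, and fix $\delta$ with $\{|z|\le3\delta\}\subset f(D)$. In this coordinate write the weight as $\varphi_1(z)$ and the upper sheet as $\{\log|w|=h(z)\}$. For small $\varepsilon>0$ define
$$\psi(z)=z+\varepsilon/z,\qquad \Psi(z,w)=\big(\psi(z),\,w/\psi'(z)\big).$$
Over $\delta<|z|<3\delta$ the map $\Psi$ is biholomorphic onto its image. It commutes with the circle action and preserves $dz\wedge dw$.

Let $D_\varepsilon$ be the filled ellipse bounded by $\psi(\{|z|=2\delta\})$. Choose smooth functions $\tilde\varphi$ and $\tilde h$ near $D_\varepsilon$ such that
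$$\tilde\varphi\circ\psi=\varphi_1+\log|\psi'|^2,\qquad \tilde h\circ\psi=h-\log|\psi'|\qquad\text{near }|z|=2\delta .$$
Using a fixed cutoff and taking $\varepsilon$ small, we may choose $\tilde\varphi$ to be $C^2$-close to $\varphi_1$, and hence strictly subharmonic.

Remove the part of the upper sheet lying over $|z|<2\delta$. In its place attach, by $\Psi$, the hypersurface $\{\log|w|=\tilde h\}$ over $D_\varepsilon$, taken in the model with weight $\tilde\varphi$. Near the seam $\Psi$ matches the K\"ahler potentials and the hypersurfaces. We obtain a smooth Riemannian manifold $M\cong S^2\times S^1$ with a Killing field $u$, to which Step 1 applies everywhere.

\emph{Step 3: a bounded Jacobi field.} The form $dz\wedge dw=f'(\zeta)\,d\zeta\wedge dw$ extends across the new piece, because $\Psi$ preserves it. It is bounded. It is closed as a distribution, since near $|\zeta|=1$ it equals $d(f\,dw)$ with $f$ Lipschitz. So it equals $\iota_v\mu$ for a nonzero $v\in V^0$ with $\Omega v=-2iv$. Then $Bv=-2iv$ and $F(\pi)v=0$, and so $\eta(\pi)$ is weakly monoconjugate to the identity.

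\emph{Step 4: no Sobolev Jacobi fields.} Suppose that $v\in V^s$ and $F(\pi)v=0$. Since $\|B\|\le2$, we have $v=v_++v_-$ with $Bv_\pm=\pm2iv_\pm$. The fields $v_\pm=\frac12(v\mp\frac i2Bv)$ are of class $H^s$, hence continuous. By conjugation it suffices to show that $v_-=0$. Equality holds in $\|P\Omega v_-\|_{L^2}\le\|\Omega v_-\|_{L^2}\le2\|v_-\|_{L^2}$, and so $\Omega v_-=-2iv_-$ pointwise.

Thus $\iota_{v_-}\mu$ is continuous and closed, and is a multiple of the form in Step 1. The same is true of each of its Fourier components under the circle action. Consider the component of weight $m$. On the two old sheets it equals $G_\pm(\zeta)\,w^{m-1}d\zeta\wedge dw$, and on the new piece it equals $\tilde k(z)\,w^{m-1}dz\wedge dw$. Closedness says that $G_\pm$ and $\tilde k$ are holomorphic.

The functions $G_\pm$ are continuous up to $\partial D$ and agree there. By reflection and analytic continuation, they agree wherever $G_+$ is defined. Write $G_-=f'\cdot(k\circ f)$, with $k$ holomorphic on $f(D)$. Matching across the seam gives
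$$\tilde k\circ\psi=k\cdot(\psi')^{m-1}\qquad\text{near }|z|=2\delta .$$
The left side is holomorphic on the annulus $\varepsilon/(2\delta)\le|z|\le2\delta$, which $\psi$ maps onto $D_\varepsilon$, and it is invariant under $z\mapsto\varepsilon/z$. The right side is meromorphic on $|z|\le2\delta$. Together these facts extend both sides meromorphically to the Riemann sphere. Hence $k$ is rational.

If $k\not\equiv0$, then $f'=G_-/(k\circ f)$ extends continuously to all but finitely many points of $\partial D$, and so does $b$. This is impossible: the extension of $b$ would vanish at those points, while its boundary values have modulus one almost everywhere. So $k$ and $\tilde k$ vanish for every $m$, and $v_-=0$.
\end{proof}

\end{document}
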